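# Complete phase separation of dilute one-dimensional Bose mixtures with unequal masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a necessary stability condition for one-dimensional Bose-Bose mixtures from the many-body Hamiltonian, keeping all intraspecies and interspecies correlations. For any mass ratio other than one and any finite repulsive couplings, the ground state below a nonzero density separates exactly into two pure Lieb-Liniger gases. In particular, this happens when $g_{12}^2<g_{11}g_{22}$. The critical interspecies coupling vanishes linearly with the density, whereas renormalization group theory predicts a finite limit.

PACS: 05.30.Jp, 03.75.Mn, 67.85.Fg

## 1 Introduction

Two-component Bose gases allow one to study how correlations decide whether two quantum fluids mix. Mean-field theory predicts that a repulsive mixture is stable when $g_{12}^2<g_{11}g_{22}$ [1], whatever the masses and densities.

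Most corrections to this rule concern weak coupling. In one dimension, Petrov and Astrakharchik [2] found self-bound liquids near the collapse threshold, and Naidon and Petrov [3] found partially mixed phases near the demixing threshold. Benarous, Hocine and Mehedi [4] used a Gaussian state that does not factorize between the species. They obtained a generalized condition $G_1G_2>G_{12}^2$, whose effective couplings contain the interspecies fluctuations. They evaluated these fluctuations for a symmetric one-dimensional mixture and left the asymmetric case open.

A one-dimensional gas, however, becomes strongly correlated when it is dilute [5, 6], and Gaussian states no longer describe it. Cazalilla and Ho [7] used bosonization to predict an instability at $|g_{12}|\sim\pi^2(n_1n_2/m_1m_2)^{1/2}$. Kolezhuk [8] objected that this value marks the limit of validity of that method, and that the prediction fails in a solvable equal-mass case. His renormalization group analysis gives instead a demixing threshold that tends to

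$$g_{12}^{\rm RG}=\frac{2g_{11}g_{22}\sqrt{m_1m_2}}{m_1g_{11}+m_2g_{22}}\tag{1.1}$$

at low density. Departures from mean-field demixing have also been reported recently for a quasi-condensate mixed with a Tonks-Girardeau gas [9].

A mass difference is known to favor separation in other settings. Freericks, Lieb and Ueltschi [10] proved segregation of lattice fermions when one species is immobile. Cui and Ho [11] showed that repulsive Fermi mixtures separate at large mass ratio, and argued that in one dimension the phase boundary reaches equal masses at infinite repulsion. Few-body results are reviewed in [12]. We know of no published exact determination of the dilute phase of a Bose mixture with unequal masses and finite couplings.

Here we prove that this phase is completely separated, so that the true limit of the threshold is zero rather than (1.1). The main difficulty is that both pure phases interact. Replacing them by impenetrable gases makes an error proportional to the particle number, whereas a domain wall costs only a finite energy. A strong-coupling expansion alone therefore cannot exclude a mixed phase made of long alternating domains. We exclude it by cutting out the interior of each long domain at a small cost that is independent of its length.

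Section 2 states the stability condition and its consequences. Section 3 contains local energy estimates and a lower bound on the energy of a domain wall. Section 4 treats long domains and completes the proof. Open questions are collected at the end.

## 2 Exact stability condition

Take $N_1$ bosons of mass $m_1$ and $N_2$ bosons of mass $m_2>m_1$ on a ring of length $L$. With $\hbar=1$,

$$H=-\sum_i\frac{\partial_i^2}{2m_{\alpha_i}}+\sum_{i<j}g_{\alpha_i\alpha_j}\,\delta(x_i-x_j),\qquad 0<g_{\alpha\beta}<\infty,\tag{2.1}$$

where $\alpha_i$ is the species of particle $i$.

Let $e(n_1,n_2)$ be the ground state energy density in the thermodynamic limit, and let $e_\alpha(\rho)$ be that of the pure Lieb-Liniger gas of species $\alpha$. At pressure $P$, this gas has chemical potential

$$\mu_\alpha(P)=\min_\rho\frac{e_\alpha(\rho)+P}{\rho},$$

and the minimum is attained at its density $\rho_\alpha(P)$. We introduce

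$$\nu_{\alpha\beta}=\frac{m_\alpha m_\beta}{m_\alpha+m_\beta},\qquad \gamma(P)=\frac{\min_{\alpha\beta}\nu_{\alpha\beta}g_{\alpha\beta}}{(m_1P)^{1/3}},\qquad \delta=1-\frac{m_1}{m_2}.\tag{2.2}$$

Finally, $K$ counts the particles of species 1 whose right neighbor belongs to species 2. A configuration thus has $2K$ domain walls.

Fix any $R\ge m_2/m_1$. Throughout, $c$, $C$ and $p$ denote positive constants that depend only on $R$. The values of $c$ and $C$ may change from line to line.

**Theorem.** *If $\gamma(P)\ge C\delta^{-p}$, then for all $N_1,N_2,L$ one has the operator inequality*

$$H+PL\ \ge\ N_1\mu_1(P)+N_2\mu_2(P)+\Big(\frac{P^2}{m_1}\Big)^{1/3}\big(c\,\delta^2K-C\big).\tag{2.3}$$

The chemical potentials in (2.3) are the exact ones, and there is no error term proportional to the size of the system. This has the following consequences.

**Equation of state.** Given $n_1,n_2>0$, put $n=n_1+n_2$. Choose $P$ so that the volume fractions $v_\alpha=n_\alpha/\rho_\alpha(P)$ add up to one. Placing the species in two separate boxes gives

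$$e\le e_{\rm sep}:=v_1e_1(\rho_1)+v_2e_2(\rho_2)=n_1\mu_1+n_2\mu_2-P.$$

One of the $\rho_\alpha$ is at most $n$, and the Lieb-Liniger pressure is at most its impenetrable value $\pi^2\rho_\alpha^3/3m_\alpha$. Hence $(m_1P)^{1/3}\le Cn$. Dividing (2.3) by $L$, we obtain

$$e(n_1,n_2)=e_{\rm sep}(n_1,n_2)\qquad\text{for}\qquad n\le n_*:=c\,\delta^{p}\min_{\alpha\beta}\nu_{\alpha\beta}g_{\alpha\beta}.\tag{2.4}$$

In this region $\langle K\rangle/L\to0$ in the ground state. A stable mixed phase therefore requires

$$n_1+n_2>c\,\Big(1-\frac{m_1}{m_2}\Big)^{p}\min_{\alpha\beta}\nu_{\alpha\beta}g_{\alpha\beta}.\tag{2.5}$$

Below $n_*$, the energy is affine along each isobar, so its Hessian is nowhere positive definite.

**Interspecies correlations.** After halving the constant $c$, (2.4) also holds with $g_{12}/2$ in place of $g_{12}$, and $e_{\rm sep}$ does not depend on $g_{12}$. Use the ground state at $g_{12}$ as a trial state at $g_{12}/2$. This gives

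$$\frac1L\sum_{\alpha_i=1,\ \alpha_j=2}\big\langle\delta(x_i-x_j)\big\rangle\longrightarrow0 .$$

The interspecies fluctuations, which are a correction in [4], here cancel the mean-field energy $g_{12}n_1n_2$ exactly.

**Critical coupling.** Since $e$ is nondecreasing in $g_{12}$, the equality $e=e_{\rm sep}$ holds above a threshold $g_{12}^c$. Fix the masses, $g_{11}$, $g_{22}$ and $n_1/n_2$, and let $n\to0$.

The product of the two pure ground states has energy density $e_1(n_1)+e_2(n_2)+g_{12}n_1n_2$. With $w_\alpha=m_\alpha^{-1/3}$, the dilute asymptotics are $e_\alpha(n_\alpha)\sim\frac{\pi^2}6(w_\alpha n_\alpha)^3$ and $e_{\rm sep}\sim\frac{\pi^2}6(w_1n_1+w_2n_2)^3$. Comparing these energies and using (2.4) yields

$$\frac{\pi^2}{2}w_1w_2(w_1n_1+w_2n_2)\,(1-o(1))\ \le\ g_{12}^c\ \le\ \frac{C\,n}{\delta^{p}\,\nu_{12}}.\tag{2.6}$$

The threshold is thus of exact order $n$. This is the scaling proposed in [7], and it rules out (1.1) for all unequal masses.

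**Compression and equal masses.** A constant wave function gives $e\le\frac12\sum_{\alpha\beta}g_{\alpha\beta}n_\alpha n_\beta$. At high density and fixed composition, $e_{\rm sep}\sim\frac12(\sqrt{g_{11}}\,n_1+\sqrt{g_{22}}\,n_2)^2$. If $g_{12}^2<g_{11}g_{22}$, compression therefore drives a transition out of the completely separated phase.

The mass difference cannot be dispensed with. If $m_1=m_2$ and $g_{11}=g_{22}>g_{12}$, the one-component ground state of all the particles is a trial state that gives $e<e_{\rm sep}$ at every density.

## 3 Local estimates and the energy of a domain wall

By scaling we set $m_1=P=1$. Split configuration space according to the cyclic order of the $N=N_1+N_2$ particles. In each sector, number the particles in order, write $m_i$ for the mass of particle $i$, and put $r_b=x_{b+1}-x_b$, with $x_{N+1}=x_1+L$.

Each contact term is shared equally between the two sides of its hyperplane. The quadratic form of $H+L$ is therefore a sum over sectors of

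$$Q(\psi)=\sum_iT_i+\sum_b\Big(U_b+\int r_b|\psi|^2\Big),\qquad T_i=\frac{\|\partial_i\psi\|^2}{2m_i},\qquad U_b=\frac1{2\nu_ba_b}\int_{r_b=0}|\psi|^2 .\tag{3.1}$$

Here $\nu_b$ is the reduced mass on bond $b$, and $a_b=1/(\nu_bg_b)\le a:=1/\gamma$. We assume throughout that $a$ is small.

A *chain* $\omega$ is any form (3.1) with $m_i\in[1,R]$ and $a_b\in[0,a]$. The value $a_b=0$ means the Dirichlet condition at $r_b=0$. The *enthalpy* $h(\omega)$ is the infimum of $Q(\psi)/\|\psi\|^2$ over $\psi$ and $L$. It can only increase when an $a_b$ is lowered. To prove the theorem, it suffices to show in every sector that

$$F(\omega):=h(\omega)-N_1\mu_1-N_2\mu_2\ge c\delta^2K-C.\tag{3.2}$$

We need three elementary facts.

First, expanding $\int_0^d|u'-u/(2r+2a_b)|^2dr\ge0$ gives a Hardy inequality with no condition at $r=d$. For either particle $i$ of bond $b$, it reads

$$T_i+U_b\ge\frac1{8R}\int\frac{|\psi|^2}{(r_b+a)^2}.\tag{3.3}$$

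Second, delete a block $J$ of consecutive particles together with the bonds touching it. What remains is an open chain on the line with free ends. Its enthalpy $h_{\rm open}$, taken to be zero if nothing remains, satisfies

$$h\le h_{\rm open}+C|J|.\tag{3.4}$$

To see this, multiply a trial function of the open chain's gaps by $\zeta(r_b)$ for each deleted bond, with a fixed real $\zeta\in C_c^\infty(0,\infty)$. The kinetic cross terms vanish because $\int\zeta\zeta'=0$. The resulting function of $N$ independent gaps decomposes into trial functions at fixed $L=\sum r_b$, which proves (3.4). In particular $h\le CN$. With (3.3) and Jensen's inequality, this shows that the optimal length exists and lies between $cN$ and $CN$.

Third, let $\psi$ be the normalized ground state at the optimal length, and let $\langle\cdot\rangle$ denote the average with weight $\psi^2$. For real Lipschitz $\chi$,

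$$Q(\chi\psi)-h\langle\chi^2\rangle=\sum_i\frac{\langle(\partial_i\chi)^2\rangle}{2m_i}.\tag{3.5}$$

For a block $I$ of consecutive particles, let $Q_I$ contain the terms of (3.1) that belong to the particles of $I$ and to the bonds touching $I$.

**Lemma 1.** *For sufficiently small $a$, the ground state of any chain at its optimal length satisfies $Q_I\le C|I|$. Replacing one $a_b$ by zero raises $h$ by at most $\eta=Ca^{2\beta}$, where $\beta>0$ depends only on $R$.*

*Proof.* We first show that every function $u$ obeys

$$Q(u)\ge(h-C|I|)\|u\|^2+\tfrac12Q_I(u).\tag{3.6}$$

Define

$$\theta(r)=\frac\pi2\min\Big\{1,\frac{\ln(1+r/a)}{\ln(1+a^{-1/2})}\Big\}.$$

Examine the bonds one at a time, moving to the right from $I$. At each bond, split the function into a piece multiplied by $\sin\theta(r_b)$ and a piece multiplied by $\cos\theta(r_b)$. Call the bond *cut* in the first piece and *short* in the second. After a short bond, continue to the next one. After a cut, repeat the procedure to the left of $I$. Stop at the second cut, or when all bonds outside $I$ have been examined.

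This produces pieces $u_k=\chi_ku$ with $\sum_k\chi_k^2=1$. The IMS localization formula [13] gives

$$Q(u)=\sum_k\Big[Q(u_k)-\sum_{b\ \rm examined}\frac{\|\theta'(r_b)u_k\|^2}{2\nu_b}\Big].$$

In piece $k$, let $J$ consist of $I$ and the particles joined to it by short bonds. The function $u_k$ vanishes at contact on the cut bonds. For fixed positions in $J$, it therefore extends by zero to a trial function for the remaining open chain. By (3.4),

$$Q(u_k)\ge(h-C|J|)\|u_k\|^2+Q_J(u_k).$$

Every examined bond touches $J$, so (3.3) gives $Q_J(u_k)\ge c\sum_{b\ \rm examined}\|u_k/(r_b+a)\|^2$. We have $|\theta'(r)|\le C/[(r+a)|\ln a|]$. Moreover, there are at least $|J|-|I|$ short bonds, and $r_b\le\sqrt a$ on each of them. For small $a$, half of $Q_J(u_k)$ thus exceeds the localization error plus $C(|J|-|I|)\|u_k\|^2$. Since $\sum_kQ_J(u_k)\ge\sum_kQ_I(u_k)\ge Q_I(u)$, we obtain (3.6). Taking $u=\psi$ proves the first claim.

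Next, insert $\chi=(r_b+a)^{-\beta}$ in (3.5). Bound the left side by (3.6) and (3.3), with $I$ the two particles of bond $b$. The result is

$$(c-C\beta^2)\big\langle(r_b+a)^{-2-2\beta}\big\rangle\le C\big\langle(r_b+a)^{-2\beta}\big\rangle .$$

For a small fixed $\beta$, Hölder's inequality gives $\langle(r_b+a)^{-2-2\beta}\rangle\le C$. The probability that $r_b<a$ is therefore at most $Ca^{2+2\beta}$. Now take $\chi=\min(1,r_b/a)$ in (3.5). Then $\chi\psi$ satisfies the Dirichlet condition on bond $b$, and its excess enthalpy is at most $Ca^{2\beta}$. ∎

We turn to the domain walls. Put $w_i=m_i^{-1/3}$ and $\mu^\circ=(9\pi^2/8)^{1/3}$. The impenetrable gas of species $\alpha$ has chemical potential $\mu^\circ w_\alpha$, so $\mu_\alpha\le\mu^\circ w_\alpha$.

**Lemma 2.** *A two-species chain with all $a_b=0$ satisfies $h\ge\mu^\circ\sum_iw_i+c\delta^2K-C$.*

The closest earlier result is the log-convexity of the Dirichlet eigenvalue under linear deformations, due to Faifman and Polterovich [14] and related to the Gaussian B-theorem [15]. It compares a chain with the uniform chain at the geometric mean of the $w_i$, which is too weak here. We need the arithmetic mean, together with a gain for each wall. Our calculation uses iterated Bochner identities, in the spirit of [16].

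*Proof.* **Second variation.** Let $\bar w$ be the arithmetic mean of the $w_i$, and put $w_i(\lambda)=\bar w+\lambda(w_i-\bar w)$. Let $E(\lambda)$ be the lowest Dirichlet eigenvalue of the kinetic energy with these masses at $L=N$. Girardeau's solution [6] gives $E(0)=\frac{\pi^2}6\bar w^3(N-1/N)$, and cyclic symmetry gives $E'(0)=0$. We shall prove that

$$E''(\lambda)\ge c\delta^2K\qquad(0\le\lambda\le1).\tag{3.7}$$

Scaling gives $h=3(N^2E(1)/4)^{1/3}$, and $K\le N$, so (3.7) implies the lemma. As the optimal length is comparable to $N$, we may prove (3.7) at the length that is optimal for the given $\lambda$.

Fix $\lambda$ and use the coordinates $y_i=\sqrt{m_i}\,x_i$. All functions below are translation invariant, and integrals are taken modulo translations. Write $\psi=e^{-W}$, and let $\epsilon$ be the diagonal matrix with entries $\epsilon_i=3w_i'/w_i$. Since $(w_i^3)''=\frac23\epsilon_i^2w_i^3$, second-order perturbation theory gives $E''=\inf_f\mathcal F(f)$, where

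$$\mathcal F(f)=\tfrac13\langle|\epsilon\nabla W|^2\rangle-4\Lambda(f)+\langle|\nabla f|^2\rangle,\qquad \Lambda(f)=\tfrac12\int\nabla\big[(f-\langle f\rangle)\psi\big]\cdot\epsilon\nabla\psi .\tag{3.8}$$

It is enough to consider smooth $f$ with compact support in the open sector.

**Regularization.** Let $\mathcal B$ be the set of the $K$ bonds with species 1 on the left and species 2 on the right. These bonds have no particle in common. For $b\in\mathcal B$, the distance to the face $r_b=0$ is $s_b=\sqrt{\nu_b}\,r_b$. Let $\mathbf n_b=\nabla s_b$, and let $\mathbf t_b$ be the unit vector along the center of mass of the pair. All these vectors are orthonormal.

Complete the $s_b$ to orthonormal coordinates $(s,z)$. Opening a pair at fixed center of mass shrinks the adjacent gaps. Hence each gap $r_{b'}$ with $b'\notin\mathcal B$ is an affine function of $(s,z)$ that is nonincreasing in every $s_b$.

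We keep the Dirichlet conditions at $s_b=0$ and replace the other faces by the potential

$$V=\sum_{b'\notin\mathcal B}e^{-k\hat r_{b'}} .$$

Here $\hat r_{b'}$ is $r_{b'}$ with each $s_b$ replaced by $(s_b^2+k^{-2})^{1/2}$. Until the last step of the proof, $\psi$ and $\mathcal F$ refer to this regularized problem.

Regard each $s_b$ as the radius of a vector in $\mathbb R^3$. Then $\psi/\prod_bs_b$ is the ground state in a smooth, convex, confining potential on a Euclidean space. By the Brascamp-Lieb theorem [17], such a ground state is log-concave. Hence $W+\sum_b\ln s_b$ is smooth, convex and even in each $s_b$. Writing $W''$ for the Hessian, we conclude that

$$W''\ge\sum_{b\in\mathcal B}\frac{\mathbf n_b\mathbf n_b^T}{s_b^2},\qquad \frac{\psi^2}{s_b^2}\ \text{ is nonincreasing in }s_b>0.\tag{3.9}$$

Let $\mathcal L=\frac12\Delta-\nabla W\cdot\nabla$, so that $\langle u\mathcal Lv\rangle=-\frac12\langle\nabla u\cdot\nabla v\rangle$. Chernoff's theorem [18] states that every power of a Schrödinger operator on $\mathbb R^d$, with a smooth potential bounded below, is essentially self-adjoint on $C_c^\infty$. Apply it to the square of the operator in the enlarged space, and average over rotations. Since there is a spectral gap, the functions $\mathcal L\phi$, with $\phi$ smooth, compactly supported and even in each $s_b$, are dense in the form domain modulo constants. The functional $\mathcal F$ is continuous on that space. It therefore suffices to bound $\mathcal F(\mathcal L\phi)$.

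**Completing a square.** Put $\xi=\nabla\phi$ and $X=\phi''$. Near $s_b=0$ we have $\psi^2=O(s_b^2)$ and $\xi\cdot\mathbf n_b=O(s_b)$, and the only singular part of $W$ is $-\ln s_b$. The integrations by parts below thus have no boundary terms. Subscripts on $W$ denote derivatives.

We have $\Lambda(f)=\langle(q-\langle q\rangle)f\rangle$, with $q=\frac12\sum_i\epsilon_i(W_{ii}-W_i^2)$. Also $\partial_jq=\sum_i\epsilon_i(\frac12\partial_i^2-W_i\partial_i)W_j$. Two integrations by parts give

$$\Lambda(\mathcal L\phi)=-\tfrac12\langle\xi\cdot\nabla q\rangle=\tfrac14\langle{\rm tr}\,XW''\epsilon\rangle.\tag{3.10}$$

Next, $\nabla\mathcal L\phi=\mathcal L\xi-W''\xi$. Differentiating the Schrödinger equation twice gives $\mathcal LW''=(W'')^2-V''$. With repeated indices summed, we obtain

$$\begin{aligned}
\langle|\mathcal L\xi|^2\rangle&=\tfrac14\langle|\phi'''|^2\rangle+\tfrac12\langle{\rm tr}\,XW''X\rangle,\\
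-2\langle\mathcal L\xi\cdot W''\xi\rangle&=\langle{\rm tr}\,XW''X\rangle+\langle W_{ijl}X_{ij}\xi_l\rangle,\\
\langle|W''\xi|^2\rangle&=\langle\xi\cdot V''\xi\rangle-\langle W_{ijl}X_{ij}\xi_l\rangle .
\end{aligned}$$

The first line is Bochner's identity for the components of $\xi$. In the sum of the three lines, the third derivatives of $W$ cancel. Since $V''\ge0$, this gives $\langle|\nabla\mathcal L\phi|^2\rangle\ge\frac32\langle{\rm tr}\,XW''X\rangle$.

Insert this bound and (3.10) in (3.8), and use $\langle W_{ii}\rangle=2\langle W_i^2\rangle$. With $Z=X-\epsilon/3$, we find from (3.9) that

$$\mathcal F(\mathcal L\phi)\ge\tfrac32\langle{\rm tr}\,ZW''Z\rangle\ge\tfrac32\sum_{b\in\mathcal B}\Big\langle\frac{|Z\mathbf n_b|^2}{s_b^2}\Big\rangle.\tag{3.11}$$

**Gain at each wall.** Fix $b\in\mathcal B$ and drop the index. Define

$$\kappa=\mathbf n\cdot\epsilon\mathbf t=\frac{\sqrt{m_bm_{b+1}}}{m_b+m_{b+1}}(\epsilon_{b+1}-\epsilon_b),\qquad D=\langle s^{-2}\rangle,\qquad S=\langle W_{\mathbf t}^2\rangle .$$

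The numbers $\epsilon_b$ and $\epsilon_{b+1}$ have opposite signs, so $|\kappa|\ge c\delta$.

The function $v=\partial_s\phi-\epsilon_{\mathbf{nn}}s/3$ vanishes at $s=0$. It satisfies $\partial_sv=Z_{\mathbf{nn}}$ and $\partial_{\mathbf t}v=Z_{\mathbf{nt}}+\kappa/3$. Multiply the last relation by $\psi^2/s^2$ and integrate by parts along $\mathbf t$:

$$\tfrac13\kappa D=2\langle vW_{\mathbf t}/s^2\rangle-\langle Z_{\mathbf{nt}}/s^2\rangle .$$

Hardy's inequality $\int_0^dv^2/s^2\le4\int_0^d(\partial_sv)^2$ holds for every $d$, and therefore also with any nonincreasing weight. By (3.9), $\langle v^2/s^4\rangle\le4\langle Z_{\mathbf{nn}}^2/s^2\rangle$. The Cauchy-Schwarz inequality now gives

$$\tfrac19\kappa^2D^2\le(16S+D)\,\langle|Z\mathbf n|^2/s^2\rangle .$$

Combining this with (3.11), we have for every $f$

$$\mathcal F(f)\ge\frac16\sum_{b\in\mathcal B}\frac{\kappa_b^2D_b^2}{D_b+16S_b}.\tag{3.12}$$

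**Removing the regularization.** Let $k\to\infty$ at fixed $N$. The potential tends to zero locally uniformly inside the sector, and to infinity uniformly outside any neighborhood of it. By the variational principle and compactness, the eigenvalues converge and the ground states converge in $H^1$.

Consequently $S_b$ converges, and so does $\mathcal F(f)$ for every smooth $f$ supported in the open sector. By Fatou's lemma $D_b$ is lower semicontinuous, and the right side of (3.12) increases with $D_b$. Thus (3.12) holds for the original problem. Lemma 1 gives $S_b\le C$ and $D_b\ge\langle s_b\rangle^{-2}\ge c$, which proves (3.7). ∎

## 4 Long domains and separation at finite coupling

Lemmas 1 and 2 give $F\ge c\delta^2K-\eta N-C$. It remains to remove the term $\eta N$.

Consider one or two chains with the physical values of $a_b$. Let $A_0,\dots,A_M$ and $B_0,\dots,B_M$, with $M\ge2$, be disjoint runs of consecutive particles, all of the same species. If there are two chains, take one run in each.

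A *reconnection* lets $A_0$ be followed by $j$ particles of that species and then by $B_M$. It lets $B_0$ be followed by the remaining $2M-2-j$ interior particles and then by $A_M$. This splits one chain into two, or merges two chains into one.

**Lemma 3.** *For some $j$, the reconnection raises the total enthalpy by at most $\sigma=C(M\eta+1/M)$.*

The proof uses a slowly varying rotation, similar in spirit to the twist of Lieb, Schultz and Mattis [19]. Here it rotates one run into the other.

*Proof.* **Preparing two zones.** Impose Dirichlet conditions on the $2M$ bonds of the runs. By Lemma 1 this costs at most $2M\eta$. Take the ground state at the optimal length, or the product of the two ground states if there are two chains.

Let $d_A=x_{A_M}-x_{A_0}$. For fixed end particles, the interior particles of run $A$ have the kinetic energy of $M-1$ free fermions in a box, which is at least $cM^3/d_A^2$. By Lemma 1, their mean kinetic energy is at most $CM$. Hence, for $\ell=c_0M$ with $c_0$ a small constant, the probability that $d_A\le4\ell$ is at most $1/4$. The same holds for $d_B$.

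Multiply the state by cutoffs in $d_A$ and $d_B$ that vanish below $3\ell$ and equal one above $4\ell$. By (3.5), this costs at most $C/\ell^2$. Next localize $x_{A_0}$ and $x_{B_0}$ in intervals of length $\ell$. By the IMS formula, some localized piece costs at most a further $C/\ell^2$.

Measure positions in each run from the right end of its localization interval. In the resulting state,

$$x_{A_0},\,x_{B_0}<0,\qquad x_{A_M},\,x_{B_M}>\ell .$$

Thus only interior particles enter the two zones $0\le x\le\ell$.

**Rotation.** Fix the positions of all particles except the interior ones. Because of the Dirichlet conditions, antisymmetrization and extension by zero turn the wave function into an $H^1$ state $\Phi$ of $2M-2$ fermions, with the same norm and energy. The one-particle space is $L^2(\mathbb R;\mathbb C^2)$. Its two components correspond to the two runs, and each contains exactly $M-1$ particles.

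Apply to every fermion the rotation

$$O(x)=e^{\vartheta(x)\mathsf J},\qquad \mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

where $\vartheta=0$ for $x\le0$, $\vartheta=\pi/2$ for $x\ge\ell$, and $\vartheta$ is linear in between. This map is pointwise unitary and does not depend on the other particles. It leaves their kinetic energies and all remaining contact terms unchanged. For an interior particle,

$$\|\partial_i(O_i\Phi)\|^2=\|\partial_i\Phi\|^2+\|\vartheta'(x_i)\Phi\|^2+2\,{\rm Re}\,\big(\partial_i\Phi,\vartheta'(x_i)\mathsf J_i\Phi\big).$$

The last term vanishes, because $\mathsf J_i$ changes the occupations of the two components. The total cost of the rotation is therefore at most $CM/\ell^2\le C/M$.

**The new chains.** After the rotation, the first component is supported between $x_{A_0}$ and $x_{B_M}$, and the second between $x_{B_0}$ and $x_{A_M}$. The wave function vanishes at these end points and at coincidences within a component.

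The norm and the energy both split according to the occupation $j$ of the first component. Choose a value of $j$ whose energy quotient is at most the average, and restrict to ordered positions. This is a trial function for the reconnected system. It is admissible with the physical $a_b$, and its contact terms on the new bonds are zero.

The new rings have fixed lengths. After a split, these are the two arcs between the origins of the zones. After a merger, the length is the sum of the old lengths. The total length is unchanged in both cases, and the lemma follows. ∎

We first apply the lemma to pure chains. Let $f_\alpha(N)$ be the value of $F$ for a chain of $N$ particles of species $\alpha$. This chain is the periodic Lieb-Liniger gas, and its optimal length is comparable to $N$. Hence $f_\alpha(N)/N\to0$, by the definition of $\mu_\alpha$.

For $N>M$, merging $k$ copies gives $f_\alpha(kN)\le k\,(f_\alpha(N)+\sigma)$. Dividing by $k$ and letting $k\to\infty$, we find

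$$f_\alpha(N)\ge-\sigma\qquad(N>M).\tag{4.1}$$

Now take any sector $\omega$ with $K\ge1$. It has $2K$ domains. In each domain with more than $4M$ particles, reconnect the first $M+1$ particles with the last $M+1$. This detaches a pure chain of more than $M$ particles and leaves a domain of between $2$ and $2M$ particles.

By Lemma 3 and (4.1), each such operation raises $F$ of the remaining chain by at most $2\sigma$. The final chain $\omega'$ has the same $K$ and at most $8MK$ particles, and

$$F(\omega)\ge F(\omega')-4K\sigma .$$

Impose Dirichlet conditions on all bonds of $\omega'$ by Lemma 1. Then apply Lemma 2, together with $\mu_\alpha\le\mu^\circ w_\alpha$. We arrive at

$$F(\omega)\ge\Big(c\delta^2-\frac CM-CM\eta\Big)K-C.\tag{4.2}$$

Apart from the last constant, every error is now proportional to the number of walls.

Choose $M$ to be a sufficiently large multiple of $\delta^{-2}$, rounded up to an integer. Then require $\eta=C\gamma^{-2\beta}$ to be at most a sufficiently small multiple of $\delta^4$. This is the condition $\gamma\ge C\delta^{-p}$ with $p=2/\beta$. Under it, (4.2) gives (3.2).

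If $K=0$, (3.2) follows from (4.1) when $N>M$, and from Lemmas 1 and 2 when $N\le M$. Summing over sectors and restoring units proves the theorem. ∎

## 5 Conclusions

We have shown that every repulsive one-dimensional Bose mixture with contact interactions and unequal masses separates completely below a nonzero density. In that region, its energy is exactly that of two coexisting Lieb-Liniger gases, although the mixture itself has no known Bethe ansatz solution. The local interspecies pair density vanishes there.

It follows that no condition on the couplings and masses alone can ensure that such a mixture is miscible at all densities. Weak-coupling criteria, including that of [4], must be supplemented by (2.5). The finite dilute threshold (1.1) is replaced by the linear law (2.6).

We have not optimized the constants or the exponent $p$, so the theorem does not locate the transition quantitatively. The constant in the linear law, the order of the transition and the exact phase boundary at equal masses are not determined here. Attractive interspecies couplings, for which dimers and droplets form, lie outside the present argument.
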